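# A short proof of the Li–Mak bound for minimal symplectic fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Mak proved that $2\chi+3\sigma$ is bounded below on the minimal strong symplectic fillings of any contact 3-manifold, with an explicit bound in terms of a polarized cap. We give a short proof with the same constants. The main point is that the relative symplectic class of a cap is represented by an explicit semipositive form that vanishes exactly on the filling. The proof uses no neck stretching, construction of Donaldson divisors, minimal models, or classification of rational and ruled manifolds.

## 1. Introduction

Let $(Y,\xi)$ be a closed co-oriented contact 3-manifold.

A *strong filling* is a compact connected symplectic 4-manifold $(N,\omega_N)$ with boundary $Y$, having an outward Liouville field near the boundary that induces $\xi$. It is *minimal* if it contains no embedded symplectic sphere of square $-1$. It does not matter whether such a sphere may touch $\partial N$, since it stays symplectic when pushed slightly inward.

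A *cap* $(P,\omega_P,\alpha)$ is a compact symplectic 4-manifold without closed components and with boundary $-Y$, having an inward Liouville field near the boundary that induces a contact form $\alpha$ for $\xi$. We call the cap *integral* if the relative class $[(\omega_P,\alpha)]\in H^2(P,\partial P;\mathbb R)$ is Lefschetz dual to a class $H\in H_2(P;\mathbb Z)$. That is,

$$
H\cdot S=\int_S\omega_P-\int_{\partial S}\alpha
\qquad\text{for every relative 2-cycle } S \text{ of } (P,\partial P). \tag{1}
$$

A *polarized cap* in the sense of [LM] is, after multiplying $(\omega_P,\alpha)$ by a positive constant, an integral cap with $H=[D]$ for a chosen closed embedded symplectic surface $D\subset\operatorname{int}P$.

Write $c(M)=2\chi(M)+3\sigma(M)$.

**Theorem.** *Let $N$ range over the minimal strong fillings of $(Y,\xi)$.*

**(A)** *The numbers $c(N)$ are bounded below.*

**(B)** *If $(P,H)$ is an integral cap with $b^+(P)\ge2$, then*
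$$c(N)\ \ge\ c_1(P)\cdot H-c(P).$$

**(C)** *If $(P,D)$ is any polarized cap and $\chi(D)=2-2g$, then*
$$c(N)\ \ge\ 8-8g-c(P).$$

### Previous results

Stipsicz [S] proved (A) for Stein fillings. Li and Mak [LM, Theorem 1.3] proved (A) in general. For a polarized cap with $g\ge1$ they obtained (B), and also

$$c(N)\ge\min\{c_1(P)\cdot D+2-2g,\ 8-8g\}-c(P).$$

This is the bound (C): by adjunction the first entry is $D^2+4-4g$, which exceeds $8-8g$. So the theorem above contains their theorem with both of its explicit bounds.

To my knowledge, theirs is the only earlier proof. It has three main steps.

1. They construct a polarized cap, using a Stein cobordism, the Lisca–Matić embedding into a projective surface, Hironaka's resolution, and a smoothing of the divisor at infinity.
2. They use a result of Li, Mak and Yasui [LMY], proved by neck stretching and SFT compactness, to see that $D$ pairs positively with every exceptional class of $N\cup P$.
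3. They treat non-uniruled $N\cup P$ through its minimal model. They treat uniruled $N\cup P$ through the classification of such manifolds and the Li–Zhang inequality for maximal surfaces [LZ].

### What is new

The contribution is the proof. Step 1 is not needed, because any cap works after a small perturbation. Step 2 is replaced by an explicit 2-form and Stokes' theorem (Lemma 1). Step 3 is replaced by two short arguments with one fixed almost complex structure, which need not be generic (Lemmas 2 and 3). As by-products, (B) requires no divisor and (C) includes genus zero.

Seiberg–Witten theory is still used, but only through Taubes' existence theorem and the wall-crossing formula for closed manifolds. Both already underlie step 3. No result of [LM], [LMY] or [LZ] is used.

Several ideas are borrowed. Capping off the filling is the strategy of [S] and [LM], and pairing exceptional spheres with $H$ comes from [LMY]. The form in Lemma 1 is of the kind used to define Hofer's energy [H]. Lemma 2 adapts a classical argument for algebraic surfaces; adjoint classes were used symplectically in [LZ]. Applying Taubes' theorem on a finite cover, as in Lemma 3, is a familiar device.

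## 2. Quoted facts

**(F1) Caps exist.** Every closed co-oriented contact 3-manifold has a cap ([EH, Theorem 1.3], [G, Theorem 1.1]).

For the other facts, let $(X,\omega)$ be a closed connected symplectic 4-manifold, and let $J$ be *any* compatible almost complex structure. We identify $H^2(X;\mathbb Z)$ with $H_2(X;\mathbb Z)$ and put $K=-c_1(X)$. Recall that $K^2=c(X)$.

A *curve* is the image of a simple $J$-holomorphic map from a closed connected Riemann surface. A class is *effective* if it is a sum, possibly empty, of classes of curves. Every nonconstant $J$-holomorphic map from a closed connected surface covers a curve, and so represents an effective class.

**(F2) Positivity of intersections and adjunction** [MS, §2.6]. Distinct curves have nonnegative intersection number. Every curve $C$ satisfies $C^2+K\cdot C\ge-2$, with equality only if $C$ is an embedded sphere.

**(F3) Taubes' theorem** [T1, T2]. If $b^+(X)\ge2$, then $K$ is effective.

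**(F4) Wall crossing.** If $b^+(X)=1$ and $A\in H_2(X;\mathbb Z)$ satisfies $A\cdot(A-K)\ge b_1(X)$, then $A$ or $K-A$ is effective.

In (F4), the number $A\cdot(A-K)$ is the dimension of the Seiberg–Witten moduli space. When it is at least $b_1(X)$, the invariant evaluated on a basis of $H_1(X;\mathbb Z)/\mathrm{torsion}$ has wall-crossing number $\pm1$ ([OT, Theorem 16], [LL, Lemma 3.3]). Hence $A$ or $K-A$ has nonzero invariant in Taubes' chamber, and that class is effective by [T2]. See also [Z, Proposition 2.6].

## 3. Three lemmas

Fix an integral cap $(P,\omega_P,\alpha)$ with class $H$, and let $N$ be a minimal strong filling.

Let $\beta$ be the contact form that $N$ induces on $Y$. Then $\alpha=u\beta$ for a positive function $u$. After multiplying $\omega_N$, and hence $\beta$, by a small positive constant, we may assume $u>2$. Equip

$$W=\{(s,y)\in\mathbb R\times Y:\ 1\le s\le u(y)\}$$

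with the symplectic form $d(s\beta)$. The primitive $s\beta$ restricts to $\beta$ on the lower boundary and to $\alpha$ on the upper boundary. Gluing along Liouville collars therefore gives a closed connected symplectic manifold

$$(X,\omega)=N\cup W\cup P.$$

By additivity of the Euler characteristic and the signature,

$$c(N)=K^2-c(P). \tag{2}$$

The numbers $K\cdot H=-c_1(P)\cdot H$ and $H^2$ depend only on the cap. Our task is to bound $K^2$ from below.

Let $R$ be the Reeb field of $\beta$. Choose an $\omega$-compatible $J$ on $X$ such that, on $W$, we have $J\partial_s=R$ and $J\xi=\xi$, with $J|_\xi$ compatible with $d\beta$.

**Lemma 1.** *Every curve $C$ satisfies $H\cdot C\ge0$, and $H\cdot C\ge1$ unless $C\subset N$. Moreover $H^2>0$.*

*Proof.* Choose a smooth function $\rho(s)$ with $\rho=0$ for $s\le1$, with $\rho'>0$ for $s>1$, and with $\rho=s$ for $s\ge2$. Define a smooth closed 2-form on $X$ by

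$$
\eta=\begin{cases}
0&\text{on }N,\\
d(\rho\beta)=\rho'\,ds\wedge\beta+\rho\,d\beta&\text{on }W,\\
\omega_P&\text{on }P.
\end{cases}
$$

The 1-form $\rho\beta$, extended by zero over $N$, is a primitive of $\eta$ on $N\cup W$. It restricts to $\alpha$ on $\partial P$. So for a closed oriented surface $S\subset X$ transverse to $\partial P$, Stokes' theorem and (1) give

$$\int_S\eta=\int_{S\cap P}\omega_P-\int_{\partial(S\cap P)}\alpha=H\cdot S.$$

Thus $[\eta]$ is Poincaré dual to $H$.

On $W$, write a tangent vector as $v=a\partial_s+bR+w$ with $w\in\xi$. Then

$$\eta(v,Jv)=\rho'\,(a^2+b^2)+\rho\,d\beta(w,Jw).$$

Since $\eta=\omega$ on $P$, it follows that $\eta$ is positive on every complex line over $X\setminus N$. It vanishes on $N$. Hence the integer $H\cdot C=\int_C\eta$ is nonnegative, and is positive unless $C\subset N$.

Finally, $\eta\wedge\eta$ is zero on $N$, equals $(\rho\rho'/s)\,\omega\wedge\omega$ on $W$, and equals $\omega\wedge\omega$ on $P$. So $H^2=\int_X\eta\wedge\eta>0$. ∎

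The next lemma is the only place where minimality is used.

**Lemma 2.**

(i) *If $2K$ is effective, then $K^2\ge-K\cdot H$.*

(ii) *If $K+tH$ is effective for an integer $t\ge1$, then $(K+tH)^2\ge0$.*

*Proof.* In case (i) put $A=2K$ and $B=K+H$. In case (ii) put $A=B=K+tH$. We must show that $A\cdot B\ge0$. Since $A$ is effective, it suffices to show that $B\cdot C\ge0$ for every curve $C$. Recall that $H\cdot C\ge0$.

- If $K\cdot C\ge0$, then $B\cdot C\ge0$ at once.
- If $C^2\ge0$, then $A\cdot C\ge0$ by positivity of intersections. Hence $B\cdot C\ge0$ in both cases.
- Otherwise $K\cdot C\le-1$ and $C^2\le-1$. By adjunction both numbers equal $-1$, and $C$ is an embedded symplectic sphere. As $N$ is minimal, $C\not\subset N$. So $H\cdot C\ge1$ by Lemma 1, and $B\cdot C\ge-1+1=0$. ∎

These two lemmas and (F3) already give (B). The third lemma handles caps with $b^+(P)=1$.

**Lemma 3.** *Let $\Sigma\subset P$ be a closed connected oriented embedded surface of genus $g$ with $\Sigma^2>0$. Let $t\ge1$ be an integer such that*

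$$t\,(K\cdot H+tH^2)\ge2g. \tag{3}$$

*Then $2K$ or $K+tH$ is effective.*

*Proof.* If $b^+(X)\ge2$, then $K$, and hence $2K$, is effective by (F3).

If $b_1(X)>2g$, then the restriction map $H^1(X;\mathbb Z/2)\to H^1(\Sigma;\mathbb Z/2)$ has a nonzero kernel. So there is a connected double cover $\pi:\widetilde X\to X$ that is trivial over $\Sigma$. The two lifts of $\Sigma$ are disjoint and have positive square, so $b^+(\widetilde X)\ge2$. By (F3), the canonical class $\widetilde K$ of $(\widetilde X,\pi^*\omega)$ is effective for $\pi^*J$. Projecting its curves to $X$ shows that $\pi_*\widetilde K=2K$ is effective.

In the remaining case, $b^+(X)=1$ and $b_1(X)\le2g$. By (3), fact (F4) applies to $A=K+tH$. So $K+tH$ or $-tH$ is effective. Lemma 1 excludes the second possibility, because $H\cdot(-tH)<0$. ∎

## 4. Proof of the theorem

**Proof of (A).** Take any cap, using (F1). We first make it integral. The space $H^2(P,\partial P;\mathbb R)$ has a basis represented by closed 2-forms with compact support in $\operatorname{int}P$. Adding a suitable small combination of them to $\omega_P$ keeps it symplectic, changes nothing near $\partial P$, and makes $[(\omega_P,\alpha)]$ rational. Multiplying $(\omega_P,\alpha)$ by a positive integer then gives an integral cap $(P,H)$.

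We may assume that a minimal filling exists. Then $H^2>0$ by Lemma 1. Represent $H$ by a smooth closed oriented embedded surface in $P$, and let $\Sigma$ be a component of positive square. Choose $t$ large enough that (3) holds. These choices depend only on the cap.

For every minimal filling $N$, Lemmas 2 and 3 and equation (2) give

$$c(N)\ \ge\ \min\{-K\cdot H,\ -2t\,K\cdot H-t^2H^2\}-c(P).$$

The right side does not depend on $N$. ∎

**Proof of (B).** Here $b^+(X)\ge b^+(P)\ge2$, so $2K$ is effective by (F3). Lemma 2(i) gives $K^2\ge-K\cdot H=c_1(P)\cdot H$. Now use (2). ∎

**Proof of (C).** Put $H=[D]$ and $d=D^2\ge1$. The adjunction formula for the symplectic surface $D$ gives $K\cdot D=2g-2-d$. By (2), we must show that $K^2\ge8-8g$.

Suppose first that $2K$ is effective. Then $K\cdot D\ge0$ by Lemma 1, so $g\ge2$. By Lemma 2(i),

$$K^2\ge d+2-2g\ge8-8g.$$

Now suppose that $2K$ is not effective. Then $b^+(X)=1$ by (F3). Every component $D_i$ of $D$ has $D_i^2=H\cdot D_i=\int_{D_i}\omega_P>0$. Hence $D$ is connected, of genus $g$, and we may take $\Sigma=D$ in Lemma 3.

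If $g+d\ge2$, then (3) holds with $t=2$, since $2(2g-2+d)\ge2g$. So $K+2D$ is effective, and Lemma 2(ii) gives

$$0\le(K+2D)^2=K^2+8g-8.$$

Otherwise $g=0$, $d=1$ and $K\cdot D=-3$. Then (3) holds with $t=3$, and in the same way

$$0\le(K+3D)^2=K^2-9.$$

In both cases $K^2\ge8-8g$. ∎

**Remark.** Every contact 3-manifold has a cap with $b^+\ge2$; see [KO, Theorem 4.1]. If one quotes this and makes that cap integral as above, then (A) follows directly from (B). Boundedness then needs only Lemma 1, Lemma 2(i) and Taubes' theorem, with no wall crossing.
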